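# The state complexity of shuffle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzozowski, Jirásková, Liu, Rajasekaran and Szykuła gave an upper bound of order $2^{mn}$ on the state complexity of the shuffle of two regular languages, and this bound was conjectured to be tight. We disprove the conjecture and find the true asymptotics. If $m\le n$, $m\to\infty$ and $\log n=o(m)$, the state complexity is
$$(1+o(1))\bigl(m\,2^{(m-1)n}+n\,2^{m(n-1)}\bigr).$$
For two $n$-state automata this is $(2+o(1))\,n\,2^{n^2-n}$. Over any fixed alphabet with at least five letters the answer is exponentially smaller, namely $2^{n^2-2n+o(n)}$.

## 1. Introduction

The *shuffle* of two languages is the set of all interleavings of a word of the first with a word of the second. Let $\mathrm{sc}(m,n)$ be the largest number of states of the minimal complete DFA for the shuffle of two languages accepted by complete DFAs with $m$ and $n$ states. Let $\mathrm{sc}_\sigma(m,n)$ be the same maximum over an alphabet of $\sigma$ letters. Throughout, $m,n\ge2$.

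### Previous results

Câmpeanu, Salomaa and Yu [2] proved that for *incomplete* DFAs the tight bound is $2^{mn}-1$, attained over five letters (see also the survey [4]). Adding sink states gives
$$\mathrm{sc}_5(m,n)\ge 2^{(m-1)(n-1)}-1. \tag{1}$$
For complete DFAs, Brzozowski, Jirásková, Liu, Rajasekaran and Szykuła [1] proved
$$\mathrm{sc}(m,n)\le F(m,n):=2^{mn-1}+2^{(m-1)(n-1)}(2^{m-1}-1)(2^{n-1}-1).$$
They showed that equality holds when $2\le\min(m,n)\le5$ and when $m=n=6$, and left the general case open. Caron, Luque and Patrou [3] reformulated the conjectured equality combinatorially, without settling it. To our knowledge, no upper bound below $F(m,n)\sim2^{mn}$ was known, and the gap between the general bounds was exponential.

### New results

**Theorem 1.** If $m,n\ge12000$, then $\mathrm{sc}(m,n)<F(m,n)$.

Our main theorem determines the state complexity up to an exponentially small relative error.

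**Theorem 2.** There are absolute constants $c>0$ and $m_0$ such that, for $m_0\le m\le n\le2^{cm}$,
$$\Bigl|\,\mathrm{sc}(m,n)-\bigl(m\,2^{(m-1)n}+n\,2^{m(n-1)}\bigr)\Bigr|\le 2^{m(n-1)-cm}.$$
In particular, $\mathrm{sc}(n,n)\sim 2n\,2^{n^2-n}$. The lower bound is witnessed by minimal DFAs over $O(n^2)$ letters.

The following consequence has no restriction on the sizes.

**Corollary 3.** For all $2\le m\le n$, we have $\log_2\mathrm{sc}(m,n)=mn-m+O(\log n)$.

Over a fixed alphabet, the old lower bound (1) turns out to be essentially optimal.

**Theorem 4.** Fix $\sigma\ge5$ and $\Lambda\ge1$. As $m\to\infty$ with $m\le n\le\Lambda m$,
$$\mathrm{sc}_\sigma(m,n)=2^{mn-m-n+o(m)}.$$

### Outline

The states of the subset automaton for shuffle are $m\times n$ Boolean matrices. For Theorem 1 we show that a random matrix has no predecessor other than itself. For Theorem 2 we show that almost every reachable matrix has a full row or a full column, and that almost every such matrix is reachable.

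Looking at the last letter is not enough for Theorem 2. A matrix with one nonempty row contained in another has a proper predecessor, and such matrices are exponentially more common than those with a full row. We therefore follow a word backwards for an unbounded number of steps. The tool for this is Lemma 11, which shows that the constraints imposed by a long word can be detected on a bounded number of rows.

### Standard estimates

Write $[N]=\{1,\dots,N\}$ and let $h$ be the binary entropy function. For $\gamma\le1/2$, an $N$-element set has at most $2^{h(\gamma)N}$ subsets of size at most $\gamma N$.

We also use the bounded differences inequality [7]. Suppose $Z$ is a function of independent random variables, and changing the $x$-th variable changes $Z$ by at most $c_x$. Then each of $\Pr(Z\ge\mathbb EZ+t)$ and $\Pr(Z\le\mathbb EZ-t)$ is at most $\exp(-2t^2/\sum_x c_x^2)$.

## 2. Matrices and letters

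A *matrix* is a set $S\subseteq[m]\times[n]$. Its rows are $S_i=\{j:(i,j)\in S\}$ and its columns are $S^j=\{i:(i,j)\in S\}$. A *line* is a row or a column. A row is *full* if it equals $[n]$, and a column is full if it equals $[m]$. The *distance* between two matrices is the size of their symmetric difference. Random matrices are always uniform.

A *letter* is a pair of maps $f:[m]\to[m]$ and $g:[n]\to[n]$. It acts on matrices by
$$\Phi_{f,g}(X)=\{(f(i),j):(i,j)\in X\}\cup\{(i,g(j)):(i,j)\in X\}.$$

Take two DFAs on $[m]$ and $[n]$, each with initial state $1$. Every input symbol induces a letter. The shuffle is accepted by the subset automaton with these transitions and initial state $\{(1,1)\}$, in which a matrix is accepting if it contains a pair of final states.

Call a matrix *reachable* if some sequence of letters takes $\{(1,1)\}$ to it. Then $\mathrm{sc}(m,n)$ is at most the number of reachable matrices.

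If $T=\Phi_{f,g}(X)$, then
$$T_i=g(X_i)\cup\bigcup_{a\in f^{-1}(i)}X_a. \tag{2}$$
Each point $i$ in the domain of a map $f$ is of exactly one of three kinds:

- $i$ is *idle* if $f^{-1}(i)=\{i\}$;
- $i$ is a *leaf* if $f^{-1}(i)=\emptyset$;
- $i$ is a *target* if $i=f(a)$ for some $a\ne i$.

Let $P(f)$ be the set of targets. A point $i$ is *moved* if $f(i)\ne i$. For any map $g$, put $\hat g(Y)=Y\cup g(Y)$. Equation (2) gives the following facts.

- **(F1)** If $i$ is idle for $f$, then $T_i=\hat g(X_i)$.
- **(F2)** If $i$ is a leaf of $f$, then $T_i=g(X_i)\subseteq g(T_{f(i)})$.
- **(F3)** Nonempty rows stay nonempty. Also $X_i\subseteq T_{f(i)}$, so the maximum row size never decreases.

Every statement about rows has a transposed version about columns, which we use freely.

A matrix is *valid* if its first row and first column are nonempty. By (F3), reachable matrices are valid. There are exactly $F(m,n)$ valid matrices, which is the bound of [1].

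Call $j$ a *weak point* of $g$ if $j$ is moved and $|g^{-1}(j)|\le1$. For such $j$, put $\partial j=\{g(j)\}\cup g^{-1}(j)$. This set has one or two elements and does not contain $j$.

**Lemma 5.**

(a) If $j$ is weak and $j\in\hat g(Y)$, then $\hat g(Y)$ meets $\partial j$.

(b) If $g\neq\mathrm{id}$, then $g$ has a weak point. If it has only one, then that point is the only moved point.

*Proof.* (a) Either $j\in Y$, and then $g(j)\in\hat g(Y)$, or a preimage of $j$ lies in $Y$.

(b) Let $M\ne\emptyset$ be the set of moved points. Then $g^{-1}(M)\subseteq M$. If at most one point is weak, it follows that $2(|M|-1)\le|M|$, so $|M|\le2$. But then every $j\in M$ is weak, because $g^{-1}(j)\subseteq M\setminus\{j\}$. ∎

## 3. The lower bound

A full row can play the role of the missing sink state in the incomplete automata of [2].

**Proposition 6.** Every valid matrix with a full line is reachable. A single set of $O(m^2+n^2)$ letters suffices for all of them.

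*Proof.* By symmetry, let $S$ be valid with full row $z$. For a permutation $g$ of $[n]$, let $a_g$ be the letter $(f,g)$ in which $f$ is constantly $z$.

If $S$ has no other nonempty row, then $z=1$, and we reach $S$ by repeating $a_g$ with $g$ an $n$-cycle.

Otherwise choose a nonempty row $k\ne z$, taking $k=1$ if $z\ne1$. Then $1\in\{z,k\}$, so one letter with $f$ constant and $g=\mathrm{id}$ reaches $\{(z,1),(k,1)\}$. Repeating $a_g$ with $g$ an $n$-cycle makes row $z$ full. Row $k$ remains a singleton and the other rows remain empty.

From now on row $z$ stays full, and $a_g$ applies $g$ to each other row. Use this to move the element of row $k$ into $S_k$.

For $i\ne z$, let $b_{i,g}$ be the letter $(f,g)$ with $f(k)=i$ and $f=z$ elsewhere. By (2), applying $b_{i,g}$ and then $a_{g^{-1}}$ performs
$$X_i\leftarrow X_i\cup g^{-1}(X_k)$$
and changes nothing else. Since $X_k$ is a singleton, we can fill all rows $i\notin\{z,k\}$ one cell at a time, with $g$ the identity or a transposition. Finally we fill row $k$, taking $i=k$ and letting $g$ exchange an element already present with the next element to be added.

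To bound the alphabet, note that $(1\,2)$ and the cycle $(1\,2\cdots n)$ generate all permutations, and that every transposition is conjugate to $(1\,2)$. So $g$ can be restricted to these two permutations and the identity. There are $O(m^2)$ triples $(z,k,i)$ with $1\in\{z,k\}$. ∎

By [1, Section 2.2], for all $m,n\ge2$ there are minimal DFAs with $m$ and $n$ states over three letters for which all $2^{mn}$ matrices are pairwise distinguishable. Add the letters of Proposition 6 to these DFAs. They remain minimal, and the state complexity of their shuffle is at least the number of valid matrices with a full line. In particular,
$$\mathrm{sc}(m,n)\ge2^{mn-m}. \tag{3}$$

Put $p=m2^{-n}+n2^{-m}$. By inclusion–exclusion, a random matrix has a full line with probability at least
$$p-\tbinom m2 2^{-2n}-\tbinom n2 2^{-2m}-2mn\,2^{-m-n}.$$
It has a full line and is invalid with probability at most $m2^{-2n}+n2^{-2m}$. Therefore
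$$\mathrm{sc}(m,n)\ge(p-p^2)\,2^{mn}. \tag{4}$$

## 4. The image of one letter

**Lemma 7.** Let $(f,g)$ be a letter and let $q=|P(f)|\cdot|\operatorname{im}g|$. A random matrix lies in $\operatorname{im}\Phi_{f,g}$ with probability at most $2e^{-q/72}$.

*Proof.* Assume $q>0$ and let $Q=P(f)\times\operatorname{im}g$. For each $(i,j)\in Q$, choose $i'\ne i$ with $f(i')=i$, and choose $j'$ with $g(j')=j$. Call the two distinct cells $(i',j)$ and $(i,j')$ the *parents* of $(i,j)$.

Let $Z(X)$ be the number of cells of $Q$ with a parent in $X$. Then $Z(X)\le|\Phi_{f,g}(X)\cap Q|$, and $\mathbb EZ=3q/4$ for random $X$. Each cell $x$ is a parent of $c_x\le2$ cells, and $\sum c_x=2q$. Thus $\sum c_x^2\le4q$, and
$$\Pr(Z\le7q/12)\le e^{-q/72}.$$
Hence at most $e^{-q/72}2^{mn}$ matrices $S$ in the image have $|S\cap Q|\le7q/12$.

On the other hand, a random matrix $S$ has $|S\cap Q|>7q/12$ with probability at most $\exp(-2(q/12)^2/q)=e^{-q/72}$. ∎

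### Proof of Theorem 1

Let $N=12000$ and let $S$ be a random $N\times N$ matrix. With probability at least $1-2^{1-N}-(2N+N^2)e^{-N/32}>0.99$, the following holds:

$(\ast)$ $S$ is valid, each line has fewer than $5N/8$ elements, and the union of any two rows, or of any two columns, has more than $5N/8$ elements.

Suppose $S$ satisfies $(\ast)$ and lies in $\operatorname{im}\Phi_{f,g}$. If distinct leaves $i,i'$ of $f$ had the same image $a$, then (F2) would give $S_i\cup S_{i'}\subseteq g(S_a)$, contradicting $(\ast)$. So $f$ has at most $|P(f)|$ leaves.

It follows that $|\operatorname{im}f|\ge N/2$. Since every moved point is a leaf or a target, it also follows that $f$ moves at most $2|P(f)|$ points. The same statements hold for $g$.

Consider a non-identity letter with these properties, and let $k\ge1$ be the larger of the numbers of points moved by $f$ and by $g$. Lemma 7 or its transpose applies with $q\ge kN/4$. There are at most $N^{4k}$ such letters. So the probability that $S$ satisfies $(\ast)$ and lies in the image of some non-identity letter is at most
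$$2\sum_{k\ge1}\bigl(N^4e^{-N/288}\bigr)^k<0.05,$$
because $N^4e^{-N/288}<0.02$.

Fix a matrix $S$ that satisfies $(\ast)$ and lies in the image of no non-identity letter. Regard it as a valid $m\times n$ matrix, where $m,n\ge N$. It is not $\{(1,1)\}$, so if it were reachable we would have $S=\Phi_{f,g}(X)$ for some $X\ne S$.

By (F3), $X\subseteq[N]^2$, and $f$ and $g$ map the indices of the nonempty lines of $X$ into $[N]$. Their other values do not affect $\Phi_{f,g}(X)$. So $S$ lies in the image of a non-identity $N\times N$ letter, a contradiction. Hence some valid matrix is unreachable. ∎

### Tame matrices

Let $0<\eta<1/2$. A row is *$\eta$-dense* if it has more than $(1-\eta)n$ elements. A column is $\eta$-dense if it has more than $(1-\eta)m$ elements.

A matrix $T$ is *$\eta$-tame* if the following statement and its transpose hold for every letter $(f,g)$ with $T\in\operatorname{im}\Phi_{f,g}$:

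> If $T$ has no $\eta$-dense column, then all but at most $\eta m$ indices $i\in[m]$ are either idle for $f$, or leaves of $f$ for which the row $T_{f(i)}$ is $\eta$-dense.

**Lemma 8.** Put $\beta(\eta)=\eta^2/288$. At most $6\,m^mn^n\,2^{(1-\beta(\eta))mn}$ matrices are not $\eta$-tame.

*Proof.* Fix a letter $(f,g)$ and consider two events for a random $T$.

(a) $T\in\operatorname{im}\Phi_{f,g}$, and $T_{f(i)}$ fails to be $\eta$-dense for at least $\eta m/2$ leaves $i$ of $f$.

Reveal the rows indexed by $\operatorname{im}f$ first. By (F2), each such leaf must satisfy $T_i\subseteq g(T_{f(i)})$. These conditions are independent, and each has probability at most $2^{-\eta n}$. So (a) has probability at most $2^{-\eta^2mn/2}$.

(b) $T\in\operatorname{im}\Phi_{f,g}$, $|P(f)|\ge\eta m/2$ and $|\operatorname{im}g|\ge n/2$.

By Lemma 7, this has probability at most $2e^{-\eta mn/288}$.

The union of (a), (b) and their transposes has probability at most $6\cdot2^{-\beta(\eta)mn}$. Suppose $T\in\operatorname{im}\Phi_{f,g}$ avoids these four events and has no $\eta$-dense column. By the transpose of (a), $g$ has fewer than $\eta n/2$ leaves, so $|\operatorname{im}g|\ge n/2$. By (b), $f$ has fewer than $\eta m/2$ targets. By (a), fewer than $\eta m/2$ leaves violate the required condition.

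The transposed statement follows in the same way. Now sum over the $m^mn^n$ letters. ∎

## 5. Union maps

This section studies the effect of a word on a single line.

A *union map* is a map $R:2^{[N]}\to2^{[N]}$ satisfying $R(Y)=\bigcup_{y\in Y}R(y)$, where $R(y)$ abbreviates $R(\{y\})$. Let $\mu$ be the uniform probability measure on $2^{[N]}$, and put $\rho(R)=\mu(\operatorname{im}R)$. For a family $\mathcal J\subseteq2^{[N]}$, write $R(\mathcal J)=\{R(Y):Y\in\mathcal J\}$. Clearly $\mu(R(\mathcal J))\le\mu(\mathcal J)$.

The *deficiency* $d(R)$ is the least $d$ for which there are $d$-element sets $C,C'\subseteq[N]$ and a permutation $\pi$ of $[N]$ with $\pi(C)=C'$ such that
$$R(y)\setminus C'=\{\pi(y)\}\qquad\text{for all }y\notin C. \tag{5}$$

The next lemma is a form of the stability theorem for maximal independent sets, due to Rabinovich, Telle and Vatshelle [8] for bipartite graphs and to Kahn and Park [5] for triangle-free graphs. We need it without error terms, so we include the branching argument.

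**Lemma 9.** $\rho(R)\le0.98^{\,d(R)}$.

*Proof.* Let $\lambda=1.4$. We claim that a bipartite graph with $v$ vertices and no induced matching of more than $\nu$ edges has at most $\lambda^v(2/\lambda^2)^\nu$ maximal independent sets.

We use induction on $v$, the case $v=0$ being clear. An isolated vertex can be deleted. Deleting an isolated edge halves the count and lowers $v$ by $2$ and $\nu$ by $1$, which also halves the bound.

In the remaining cases we branch. A maximal independent set avoiding a vertex $u$ stays maximal when $u$ is deleted. One containing $u$ restricts to a maximal independent set when $u$ and its neighbours are deleted.

- If some $u$ has degree at least $3$, branch on whether the set contains $u$, and use $\lambda^{-1}+\lambda^{-4}<1$.
- Otherwise, if some $u$ has degree $1$, its neighbour has degree $2$. The set contains one of these two vertices, and $\lambda^{-2}+\lambda^{-3}<1$.
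- Otherwise the graph is $2$-regular. Let $u$ have neighbours $u'$ and $u''$, which are nonadjacent. The set contains $u$, or contains $u'$, or contains $u''$ but not $u'$. Use $2\lambda^{-3}+\lambda^{-4}<1$.

This proves the claim.

Now take two copies of $[N]$, and join $y$ on the left to $x$ on the right when $x\in R(y)$. The largest induced matching has $N-d(R)$ edges. Each $Z\in\operatorname{im}R$ gives a distinct maximal independent set, consisting of $\{y:R(y)\subseteq Z\}$ on the left and $[N]\setminus Z$ on the right. Hence
$$|\operatorname{im}R|\le\lambda^{2N}(2/\lambda^2)^{N-d(R)}=2^N\,0.98^{\,d(R)}.\qquad∎$$

Call $R$ *reflexive* if $y\in R(y)$ for all $y$. An *arc* of $R$ is a pair $(y,x)$ with $x\in R(y)\setminus\{y\}$. A point is *active* if it belongs to an arc. Part (b) of the next lemma is related to Konieczny's results on large row spaces of Boolean matrices [6].

**Lemma 10.** Let $R$ be a reflexive union map.

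(a) Some set $D$ of at most $2d(R)$ points meets every arc.

(b) For every $\varepsilon>0$ there is $K$, depending only on $\varepsilon$, such that $\rho(R)\le\frac12+\varepsilon$ whenever $R$ has more than $K$ active points.

*Proof.* (a) Take $D=C\cup C'$ in (5). For $y\notin D$, reflexivity forces $\pi(y)=y$, so $R(y)\subseteq\{y\}\cup D$.

(b) Choose $r$ with $2^{-r}\le\varepsilon$, and suppose $\rho(R)>\frac12+\varepsilon$. Lemma 9 gives $d(R)\le34$, so $|D|\le68$.

If $|R(y)|\ge r$ for some $y$, then every image either contains $R(y)$ or is the image of a set avoiding $y$. If some $x$ lies in $R(y)$ for $r$ different points $y$, then every image either contains $x$ or is the image of a set avoiding those $r$ points. Either situation gives $\rho(R)\le\frac12+2^{-r}$, so neither occurs.

Thus each point of $D$ belongs to fewer than $2r$ arcs, and there are at most $136r$ active points. ∎

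A family $\mathcal J\subseteq2^{[N]}$ is a *$k$-junta* if there is a set $U$ of at most $k$ *coordinates* such that membership of $Y$ in $\mathcal J$ depends only on $Y\cap U$. There are at most $N^k2^{2^k}$ such families. The whole of $2^{[N]}$ is a $k$-junta for every $k$.

A union map is *elementary* if it has the form $Y\mapsto g(Y)$ or $Y\mapsto\hat g(Y)$ for some $g:[N]\to[N]$.

**Lemma 11 (junta lemma).** For every $\varepsilon>0$ there is $k$, depending only on $\varepsilon$, with the following property. Let $R$ be a composition of any number of elementary maps, and let $\mathcal J$ be a $2$-junta. Then $R(\mathcal J)$ is contained in a $k$-junta of measure at most $\mu(R(\mathcal J))+\varepsilon$.

*Proof.* We may assume $\varepsilon<1$.

**Step 1.** *Let $R$ be any union map with $d(R)\le d$, and let $\mathcal J$ be an $\ell$-junta. Then the conclusion holds with $k$ depending only on $d$, $\ell$ and $\varepsilon$.*

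After permuting the input coordinates, we may assume that $C=C'$ and $\pi=\mathrm{id}$ in (5). Choose $r$ with $(d+2^d)2^{-r}\le\varepsilon$. For each $x\in C$, choose $A_x\subseteq R(x)$ of size $\min(r,|R(x)|)$. Call $x$ *large* if $|A_x|=r$.

Let $B$ be the union of $C$, the sets $A_x$, and the coordinates of $\mathcal J$. For $y\notin B$ we have $R(y)=\{y\}\cup\tau(y)$ with $\tau(y)\subseteq C$. Call $\tau(y)$ the *type* of $y$. From each type choose $r$ representatives, or all its points if it has fewer than $r$. Let $U$ consist of $B$ and the representatives. Then $|U|\le d+dr+\ell+2^dr$.

Let $\mathcal E$ be the family of sets that contain $A_x$ for some large $x$, or that miss all representatives of some type having $r$ representatives. This family depends only on the coordinates in $U$, and $\mu(\mathcal E)\le\varepsilon$.

Let $Z\notin\mathcal E$. If $Z=R(Y)$, then $Y$ contains no large point. Therefore $R(Y\cap B)\subseteq B$ and $Y\setminus B=Z\setminus B$. It follows that $Z\in R(\mathcal J)$ if and only if there is $Y'\subseteq B$ with $Y'\in\mathcal J$ and
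$$Z\cap B=R(Y')\cup\bigcup_{y\in Z\setminus B}\tau(y).$$
Since $Z\notin\mathcal E$, the last union is unchanged if $y$ ranges only over the representatives in $Z$. So $R(\mathcal J)\cup\mathcal E$ depends only on the coordinates in $U$, and it is the required junta.

**Step 2.** *The image of one elementary map $E$ is contained in a $k$-junta of measure at most $\rho(E)+\varepsilon$, with $k$ depending only on $\varepsilon$.*

Choose $r$ with $(7/8)^r\le\varepsilon$.

The image of $Y\mapsto g(Y)$ consists of the sets that avoid all leaves of $g$. If there are at most $r$ leaves, this is an $r$-junta. Otherwise it is contained in an $r$-junta of measure $2^{-r}$.

Now let $E=\hat g$. Suppose there are $r$ weak points $j$ whose sets $\{j\}\cup\partial j$ are pairwise disjoint. Then Lemma 5(a) places $\operatorname{im}E$ in a $3r$-junta of measure at most $(7/8)^r$.

Otherwise, let $U_0$ be the union of a maximal disjoint collection of these sets, and put $U=U_0\cup g(U_0)$. Then $|U|\le6r$, and every weak point $j$ has $j\in U$ or $g(j)\in U$.

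Let $M$ be the set of moved points $j$ with $j,g(j)\notin U$. No point of $M$ is weak, so each has at least two preimages. All these preimages lie in $M\cup U$. Hence $2|M|\le|M|+|U|$, and $C=M\cup U$ has at most $12r$ points.

Every point outside $C$ is fixed by $g$ or mapped into $C$. So $d(E)\le12r$, and Step 1 applies.

**Step 3.** Let $R=E_1\circ\dots\circ E_t$ with each $E_s$ elementary, and put $\varepsilon'=\varepsilon/3$. If $\rho(R)\ge\varepsilon'$, then Lemma 9 bounds $d(R)$ in terms of $\varepsilon$, and Step 1 applies.

Otherwise, let $s$ be least with $\rho(E_1\circ\dots\circ E_s)<\varepsilon'$. Put $R'=E_1\circ\dots\circ E_{s-1}$, which is the identity if $s=1$. Then $\rho(R')\ge\varepsilon'$, so $d(R')$ is bounded in terms of $\varepsilon$.

By Step 2, there is a junta $\mathcal J'\supseteq\operatorname{im}E_s$ on boundedly many coordinates with $\mu(\mathcal J'\setminus\operatorname{im}E_s)\le\varepsilon'$. Then
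$$\operatorname{im}R\subseteq R'(\mathcal J')\qquad\text{and}\qquad\mu(R'(\mathcal J'))\le\rho(R'\circ E_s)+\varepsilon'<2\varepsilon'.$$
Step 1 places $R'(\mathcal J')$, and hence $R(\mathcal J)$, in a junta of measure less than $\varepsilon$ on boundedly many coordinates. ∎

## 6. Proof of Theorem 2

### Constants and definitions

Fix $\eta=10^{-6}$. In this section "dense" and "tame" refer to this $\eta$, and $\beta=\beta(\eta)$. Let $K$ and $k\geq2$ be given by Lemmas 10(b) and 11 for $\varepsilon=\eta$. Choose $0<\delta\le\eta/120$ with $h(240\delta)\le\beta/2$. Put
$$c=\min\Bigl(\frac\beta8,\ \frac1{1000(k+6)}\Bigr).$$
We assume that $m$ and $n$ are large in terms of these constants.

Say that $S$ has a *row defect of measure $\alpha$* if some $k$-junta $\mathcal J\subseteq2^{[m]}$ with $\mu(\mathcal J)\le\alpha$ contains $S^j$ for all but at most $2\eta n$ indices $j$. Thus a row defect is a constraint on at most $k$ rows that holds in almost every column. *Column defects* are defined by transposition.

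Call $S$ *rich* if, for all disjoint $A,B\subseteq[n]$ with $|A|+|B|\le4$, more than $m/32$ rows of $S$ contain $A$ and avoid $B$.

Call $S$ *exceptional* if at least one of the following holds.

- **(E1)** $S$ is within distance $240\delta mn$ of a matrix that is not tame.
- **(E2)** $S$ contains a rectangle $A\times B$ with $|A|\ge\delta m$ and $|B|\ge\delta n$.
- **(E3)** $S$ has a row or column defect of measure $1/3$.
- **(E4)** $S$ has a row defect of measure $\frac12+2\eta$ and is not rich, or the same is true of the transpose of $S$.

### Exceptional matrices are rare

**Lemma 12.** If $m\le n\le2^{cm}$ and $m$ is large, a random matrix is exceptional with probability at most $2^{-(1+c)m}$.

*Proof.* We have $m^mn^n\le2^{2cmn}\le2^{\beta mn/4}$. By Lemma 8 and the choice of $\delta$, event (E1) has probability at most $6\cdot2^{-\beta mn/4}$. Event (E2) has probability at most $2^{m+n-\delta^2mn}$. Both are at most $2^{-2m}$ for large $m$.

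A fixed junta of measure at most $\alpha$ contains all but at most $2\eta n$ columns with probability at most
$$\bigl(2^{h(2\eta)}\alpha^{1-2\eta}\bigr)^n.$$
Since $h(2\eta)<5\cdot10^{-5}$, this is at most $2^{-1.5n}$ for $\alpha=1/3$, and at most $2^{-0.9999n}$ for $\alpha=\frac12+2\eta$. Summing over juntas and including the transpose, (E3) has probability $O(n^k2^{-1.5m})$.

For (E4), fix the junta and the sets $A,B$ that witness the failure of richness. The defect event depends on only $k$ rows. Each of the other $m-k$ rows independently contains $A$ and avoids $B$ with probability at least $1/16$. The probability that at most $m/32$ of them do so is at most
$$\exp\bigl(-(1-o(1))\,m/512\bigr)\le2^{-m/500}.$$
This event is independent of the defect event. Summing over the juntas and the sets $A,B$, and including the transpose, (E4) has probability $O(n^{k+4}2^{-1.001m})$.

By the choice of $c$, the total is $O(2^{-(1+2c)m})$. ∎

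### The other reachable matrices have a full line

The next proposition does not assume $m\le n$, so we may transpose in its proof.

**Proposition 13.** If $m$ and $n$ are large, every reachable matrix that is not exceptional has a full line.

*Proof.* Let $S$ be reachable and not exceptional. Index a path to $S$ backwards:
$$S(0)=S,\qquad S(t-1)=\Phi_{f_t,g_t}(S(t))\quad(1\le t\le u),\qquad S(u)=\{(1,1)\}.$$
Put $R_t=\hat f_1\circ\dots\circ\hat f_t$, with $R_0$ the identity. These are reflexive union maps. By the transpose of (F1),
$$S^j=R_t\bigl(S(t)^j\bigr)\qquad\text{whenever $j$ is idle for all of }g_1,\dots,g_t. \tag{6}$$

**Step A: $S$ has a row or column defect of measure $\frac12+2\eta$.**

A dense row $S_i$ gives such a defect through the junta $\{Y:i\in Y\}$, and likewise for a dense column. So assume that $S$ has no dense line. By (F3), no $S(t)$ has one.

Let $W_t$ be the set of row indices that are non-idle for at least one of $f_1,\dots,f_t$. Define $V_t$ in the same way for column indices. Then $S(t)$ and $S$ agree outside the rows in $W_t$ and the columns in $V_t$.

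If $|W_u|,|V_u|\le K$, then some row $S_i$ has at most $K$ elements, and $\{Y:i\notin Y\}$ gives the defect.

Otherwise let $t$ be least with $\max(|W_t|,|V_t|)>K$. By symmetry, assume $|W_t|>K$. The distance from $S(t-1)$ to $S$ is at most $K(m+n)\le240\delta mn$. Since (E1) fails, $S(t-1)$ is tame. It has no dense line, so all but at most $\eta n$ column indices are idle for $g_t$. By (6), all but at most $\eta n+K\le2\eta n$ columns of $S$ lie in $\operatorname{im}R_t$.

We have $f_s(i)\in R_t(i)$ for all $i$ and all $s\le t$. So every point of $W_t$ is active for $R_t$. Lemma 10(b) gives $\rho(R_t)\le\frac12+\eta$, and Lemma 11 gives the defect. This completes Step A.

After transposing if necessary, $S$ has a row defect of measure $\frac12+2\eta$. Since (E4) fails, **$S$ is rich**. In particular, it has no dense column. Suppose for a contradiction that $S$ has no full row.

Some $g_t$ is not the identity, since otherwise $S$ would be contained in the first column and would not be rich. Take the least such $t$, and write
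$$(f,g)=(f_t,g_t),\qquad X=S(t),\qquad T=S(t-1),\qquad R=R_{t-1}.$$
By (6), $S^j=R(T^j)$ for every $j$. Equivalently,
$$S_i=\bigcup_{a:\ i\in R(a)}T_a\qquad\text{for every }i. \tag{7}$$
In particular, $T\subseteq S$. So $T$ has no dense column and no full row.

**Step B: the structure of $T$.**

Call a row *sparse* if it has fewer than $\delta n$ elements. We first show that
$$T\text{ has at most one row that is sparse or dense.} \tag{8}$$
If there were two, all but at most $2\eta n$ columns of $T$ would lie in a $2$-junta $\mathcal J$ of measure $1/4$. The corresponding columns of $S$ would lie in $R(\mathcal J)$, and Lemma 11 would give (E3).

Similarly, all columns of $S$ lie in $\operatorname{im}R$, so Lemma 11 and the failure of (E3) give $\rho(R)>0.3$. By Lemma 9, $d(R)<60$. By Lemma 10(a), some set $D$ of at most $120$ points meets every arc of $R$. Put
$$W=D\cup\bigcup\{R(a):a\in D,\ |R(a)|<\delta m\}.$$
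Each $a\in D$ contributes at most $\delta m$ points, so $|W|\le120\delta m\le\eta m$.

By (7), the rectangle $R(a)\times T_a$ is contained in $S$. Since (E2) fails, $T_a$ is sparse whenever $|R(a)|\ge\delta m$. Using (7) again, we get:
$$\text{for }i\notin W,\quad S_i\text{ is the union of }T_i\text{ and at most 120 sparse rows of }T. \tag{9}$$
Hence $|S\setminus T|\le240\delta mn$. Since (E1) fails, $T$ is tame.

Call an index $i$, and its row $S_i$, *good* if $i\notin W$ and either $i$ is idle for $f$, or $i$ is a leaf of $f$ with $T_{f(i)}$ dense. Since $T=\Phi_{f,g}(X)$ is tame and has no dense column, at most $2\eta m<m/32$ indices are not good. Richness now gives:
$$\text{for disjoint }A,B\subseteq[n]\text{ with }|A|+|B|\le4,\text{ some good row }S_i\text{ contains }A\text{ and avoids }B. \tag{10}$$

**Step C: the contradiction.**

*Case 1: $T$ has no sparse row.*

By (9), $S_i=T_i$ for every good $i$. If $T$ has a dense row $T_z$, which is unique by (8), put $Z=g(T_z)$. Otherwise put $Z=\emptyset$. Then $Z\subseteq\operatorname{im}g$. Also $Z\ne[n]$, because $T$ has no full row. By (F1) and (F2), every good row belongs to $\operatorname{im}\hat g$ or is a subset of $Z$.

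Suppose $g$ has a leaf $j$. Then $j$ is weak, $\partial j=\{g(j)\}$ and $j\notin Z$. By (10), some good row contains $j$ and avoids $g(j)$. This row is not a subset of $Z$, and by Lemma 5(a) it is not in $\operatorname{im}\hat g$. This is a contradiction.

So $g$ is a permutation other than the identity, and all its moved points are weak. Choose $l\notin Z$. If $l$ is moved, put $j=l$. Otherwise let $j$ be any moved point. In both cases $l\notin\partial j$, since $\partial j$ consists of moved points other than $j$. By (10), some good row contains $\{j,l\}$ and avoids $\partial j$. This is the same contradiction.

*Case 2: $T$ has a sparse row $T_a$.*

By (8), $T$ has no other sparse row and no dense row. So every good $i$ is idle for $f$. By (F1) and (9), every good $i$ satisfies
$$T_i\in\operatorname{im}\hat g\qquad\text{and}\qquad S_i\in\{T_i,\ T_i\cup T_a\}.$$

Let $j$ be any weak point of $g$. We claim that $T_a=\{j\}$. If $T_a=\emptyset$, use (10) to choose a good row containing $j$ and avoiding $\partial j$. If $T_a$ contains some $l\ne j$, choose a good row containing $j$ and avoiding $\partial j\cup\{l\}$. In either case the chosen row satisfies $S_i=T_i\in\operatorname{im}\hat g$, contradicting Lemma 5(a). This proves the claim.

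The claim shows that $g$ has at most one weak point. By Lemma 5(b), it has exactly one, say $j$, and $j$ is its only moved point. Thus $T_a=\{j\}$ and $j\notin\operatorname{im}g$.

Equation (2) gives $g(X_a)\subseteq\{j\}$, so $X_a=\emptyset$. The same equation then gives an index $b\ne a$ with $X_b=\{j\}$. Let
$$\mathcal J=\{Y\subseteq[m]:a,b\notin Y\},$$
a $2$-junta of measure $1/4$.

Every $l\notin\{j,g(j)\}$ is idle for $g_1,\dots,g_t$ and satisfies $X^l\in\mathcal J$. By (6), all but at most two columns of $S$ lie in $R_t(\mathcal J)$. Lemma 11 now gives (E3), the final contradiction. ∎

### Conclusion of the proof

Let $m_0\le m\le n\le2^{cm}$ with $m_0$ large, and recall that $p=m2^{-n}+n2^{-m}$. At most $p\,2^{mn}$ matrices have a full line. Lemma 12, Proposition 13 and (4) give
$$(p-p^2)\,2^{mn}\le\mathrm{sc}(m,n)\le\bigl(p+2^{-(1+c)m}\bigr)2^{mn}.$$
Since $p^2\le4n^22^{-2m}\le2^{-(1+c)m}$, Theorem 2 follows. ∎

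*Proof of Corollary 3.* The lower bound is (3). In the range of Theorem 2, the upper bound follows from that theorem. Outside that range we have $m=O(\log n)$, and the trivial bound $2^{mn}$ suffices. ∎

## 7. Fixed alphabets: proof of Theorem 4

The lower bound is (1). For the upper bound we show that, apart from few exceptions, a matrix reachable over a fixed alphabet has both a dense row and a dense column.

**Proposition 14.** Fix $\sigma$, $\Lambda\ge1$ and $0<\eta_0<1/2$. Let $m$ be large and $m/\Lambda\le n\le\Lambda m$. For any set $\Sigma$ of at most $\sigma$ letters, at most $2^{mn-m-n}$ matrices reachable using $\Sigma$ have no $\eta_0$-dense column.

*Proof.* Choose $\eta_0>\eta_1>\dots>\eta_{\sigma+1}>0$ successively, so that $\gamma_\ell=(\sigma+2^\sigma+1)\eta_{\ell+1}$ satisfies
$$\gamma_\ell<1/2\qquad\text{and}\qquad h(\gamma_\ell)\le\beta(\eta_\ell)/2\qquad(0\le\ell\le\sigma).$$
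One of the $\sigma+1$ intervals $(\eta_{\ell+1}m,\eta_\ell m]$ contains none of the numbers $|P(f)|$ with $(f,g)\in\Sigma$. Fix such an $\ell$, and write $\eta=\eta_\ell$, $\theta=\eta_{\ell+1}$, $\gamma=\gamma_\ell$ and $\beta=\beta(\eta)$. There are only $\sigma+1$ possible values of $\ell$, so the estimates below are uniform in $\Sigma$.

Call a letter of $\Sigma$ *light* if $|P(f)|\le\theta m$, and *heavy* otherwise. A heavy letter has $|P(f)|>\eta m$.

Consider the row indices that are not a target of any light letter. Partition them according to the set of light letters for which they are idle. There are at most $2^\sigma$ classes. Call a class a *block* if it has at least $\theta m$ elements. All but at most $(\sigma+2^\sigma)\theta m$ row indices lie in blocks.

Let $S$ be reachable using $\Sigma$, with no $\eta_0$-dense column. On a path to $S$, let $T$ be the matrix just after the last heavy letter. If there is no heavy letter, let $T=\{(1,1)\}$.

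In the first case, $T$ has no $\eta$-dense column by (F3), and it lies in the image of a letter with $|P(f)|>\eta m$. So $T$ is not $\eta$-tame. By Lemma 8, in either case $T$ belongs to a fixed set of at most $2^{(1-\beta+o(1))mn}$ matrices.

Only light letters are applied after $T$. For each of them, the indices in a block are all idle or all leaves. By (F1) and (F2), for each block $I$ there is a composition $R_I$ of elementary maps such that
$$S_i=R_I(T_i)\qquad\text{for all }i\in I.$$

Choose $\varepsilon>0$ with $(2\varepsilon)^\theta\le2^{-\Lambda-2}$, and let $k$ be given by Lemma 11 for this $\varepsilon$. We count the possible matrices $S$ in three cases.

*(i) Some block $I$ has $\rho(R_I)\le\varepsilon$.* By Lemma 11, all rows $S_i$ with $i\in I$ lie in one $k$-junta of measure at most $2\varepsilon$. The fraction of matrices with this property is at most
$$2^\sigma n^k2^{2^k}(2\varepsilon)^{\theta m}=o(2^{-m-n}).$$

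*(ii) $S$ contains a rectangle with at least $3(m+n)$ cells.* There are at most $2^{m+n}$ rectangles, so the fraction of such matrices is at most $2^{-2(m+n)}$.

*(iii) Neither (i) nor (ii) holds.* By Lemma 9, each $R_I$ has bounded deficiency. Take $C$, $C'$ and $\pi_I$ as in (5) for $R_I$. Within the block $I$, the rows $S_i$ and $\pi_I(T_i)$ can differ only in the columns of $C'$ and in the rectangles
$$\{i\in I:x\in T_i\}\times R_I(x),\qquad x\in C.$$
These rectangles are contained in $S$. So the number of differences within all blocks is $O(m)$.

Let $T'$ be obtained from $T$ by applying $\pi_I$ to every row of each block $I$. The distance from $S$ to $T'$ is at most
$$(\sigma+2^\sigma)\theta mn+O(m)\le\gamma mn.$$
Counting the choices of $T$, of the permutations and of the differences, the number of matrices in case (iii) is at most
$$2^{(1-\beta+o(1))mn}\,(n!)^{2^\sigma}\,2^{h(\gamma)mn}\le2^{(1-\beta/2+o(1))mn}.$$

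Each of the three cases contributes $o(2^{mn-m-n})$ matrices. ∎

Apply Proposition 14 and its transpose. All but at most $2\cdot2^{mn-m-n}$ of the matrices reachable using $\Sigma$ have both an $\eta_0$-dense row and an $\eta_0$-dense column. The number of matrices with both is at most
$$mn\,2^{h(\eta_0)(m+n)}\,2^{(m-1)(n-1)}.$$
Since $\eta_0$ can be taken arbitrarily small, Theorem 4 follows. ∎

## 8. Remaining questions

We have not optimized any constant. The least $n$ with $\mathrm{sc}(n,n)<F(n,n)$ lies between $7$ and $12000$, and our counterexamples are not explicit.

Some exponential restriction on $n$ is necessary in Theorem 2. If $n/2^m\to\infty$, then almost every valid matrix has a full column, and Section 3 gives $\mathrm{sc}(m,n)\sim F(m,n)$. The exact range of validity of the asymptotic formula in Theorem 2 remains open.
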